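\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, latexsym, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{plain}

\begin{document}
\pagestyle{plain}
\title{Bipartite degree sequences and their canonical splits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{bipartite degree realization problem} asks if $n$ given integers are the degrees of a simple bipartite graph, when the two sides are not specified. It goes back to S.~B.~Rao's survey of 1981. We show that it is not {\sf NP}-complete, unless the Exponential Time Hypothesis fails. Indeed, we solve it in time $\exp(\exp(O(\sqrt{\log n})))=2^{n^{o(1)}}$. Using the Gale-Ryser theorem, we attach a directed graph to each division of the degrees into two sides. A pigeonhole argument, modeled on the Width Bound of Gao, Kiers, Orelowitz and Yong for the Kostka semigroup, shows that this graph has small separators when the division is \emph{canonical}.
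\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}
Fix $n\geq 2$ and integers $d=(d_1,\ldots,d_n)$ with $1\leq d_v\leq n$ and even sum $2E$. We call $d_v$ the \emph{degree} of $v\in[n]:=\{1,\ldots,n\}$. A \emph{split} of $d$ is a pair $(A,B)$ such that:
\begin{itemize}
\item $[n]$ is the disjoint union of $A$ and $B$; and
\item $\sum_{v\in A}d_v=\sum_{v\in B}d_v=E$.
\end{itemize}
It is \emph{realizable} if some simple bipartite graph with sides $A$ and $B$ has these degrees. Equivalently, some $\{0,1\}$-matrix has row sums $(d_v)_{v\in A}$ and column sums $(d_v)_{v\in B}$.

\begin{example}\label{exa:run}
Let $d=(6,6,5,4,4,3,2,2,2,2,1,1)$, so that $E=19$. The split whose sides have degrees $(6,6,4,2,1)$ and $(5,4,3,2,2,2,1)$ is realized by
\[\begin{bmatrix}
1&1&1&1&1&1&0\\
1&1&1&0&1&1&1\\
1&1&1&1&0&0&0\\
1&1&0&0&0&0&0\\
1&0&0&0&0&0&0
\end{bmatrix}.\]
The split into $(6,5,4,4)$ and $(6,3,2,2,2,2,1,1)$ is not realizable, since a column with four entries cannot sum to $6$.
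\end{example}

Testing one split is classical. By the theorem of D.~Gale \cite{Gale} and H.~J.~Ryser \cite{Ryser}, $(A,B)$ is realizable if and only if
\begin{equation}\label{eqn:GR}
\text{(sum of the $k$ largest degrees in $A$)}\ \leq\ \sum_{v\in B}\min(d_v,k) \text{ \ for $0\leq k\leq n$.}
\end{equation}
If $k>|A|$, the left side means $E$. When (\ref{eqn:GR}) holds, Ryser's algorithm builds a matrix in polynomial time.

The situation changes when no split is supplied. Let {\tt BDR} be the decision problem whose input is the list $d$, and whose output is whether $d$ has a realizable split. This is the bipartite degree realization problem. It lies in {\sf NP}. Because the degrees are at most $n$, it is easy to decide whether $d$ has a split. However, there may be exponentially many of them to test.

Characterizing the degree sequences of bipartite graphs is listed as an open problem in S.~B.~Rao's survey \cite{Rao}. A.~Bar-Noy, T.~B\"ohnlein, D.~Peleg and D.~Rawitz \cite{BBPR1,BBPR2} took up the question of its complexity. They solved special cases, such as sequences with small maximum degree, and studied the splits that separate the high degrees from the low ones. I.~Mikl\'os \cite{Miklos} gave polynomial-time algorithms when all degrees lie in certain intervals $[c_1n,c_2n]$. For other intervals he proved {\sf NP}-completeness, assuming that {\tt BDR} itself is {\sf NP}-complete. To our knowledge, that assumption has been neither proved nor refuted, and no subexponential algorithm has been given for arbitrary $d$.

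\subsection{Results}
Our main result applies to every degree sequence, and allows the sizes of the sides to be prescribed.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm which, given $d$ and an integer $h$, finds a realizable split with $|A|=h$ or reports that none exists, in time
\[\exp\left(\exp\left(O\left(\sqrt{\log n}\right)\right)\right)=2^{n^{o(1)}}.\]
Hence {\tt BDR} is decidable within the same bound.
\end{theorem}

The \emph{Exponential Time Hypothesis} \cite{IP} asserts that, for some $\delta>0$, {\tt 3SAT} on $m$ variables cannot be decided in time $O(2^{\delta m})$.

\begin{corollary}\label{cor:notNPC}
If the Exponential Time Hypothesis holds, then {\tt BDR} is not {\sf NP}-hard, even under polynomial-time Turing reductions.
\end{corollary}
\begin{proof}
A reduction from {\tt 3SAT} makes $m^{O(1)}$ queries, each with $n\leq m^{O(1)}$. Theorem~\ref{thm:main} answers all of them in time $2^{m^{o(1)}}$.
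\end{proof}

Thus the {\sf NP}-completeness question has a negative answer, under a standard hypothesis. We do not prove that {\tt BDR} is in {\sf P}; see Section~\ref{sec:conj}.

Theorem~\ref{thm:main} rests on the structure of one well-chosen split. The \emph{overlap} of $(A,B)$ is $\sum_{u\in B,\,v\in A}\min(d_u,d_v)$. A realizable split is \emph{canonical} if it has the least overlap among realizable splits with the same $|A|$. To any split we attach a directed graph $\Gamma(A,B)$ on $\{0,1,\ldots,n\}$, its \emph{GR graph}. We also define certain grid-like patterns, called \emph{meshes}. Let $r$ be the least positive integer with $2^{r^2}>n^2$, and set
\begin{equation}\label{eqn:constants}
K=2^r,\qquad T=2r+2,\qquad M=8r^5\,8^r+2.
\end{equation}
Notice that $r=O(\sqrt{\log n})$.

\begin{theorem}[Mesh Bound]\label{thm:mesh}
A canonical split has no mesh of depth $T$ and width $M$.
\end{theorem}

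\begin{theorem}\label{thm:sep}
Let $(A,B)$ be canonical, and let $X$ be a set of vertices of $\Gamma(A,B)$. One can delete at most
\[w:=(4M+200)(T+2)=2^{O(\sqrt{\log n})}\]
vertices so that each remaining connected component contains at most half of $X$.
\end{theorem}

The plan of the proof comes from S.~Gao, J.~Kiers, G.~Orelowitz and A.~Yong \cite{GKOY}. They ask when a pair of partitions, comparable in dominance order, can be divided by columns into two comparable pairs. They fix a canonical solution of the associated Gale-Ryser problem and encode it by a directed graph of out-degree at most one. By pigeonhole, a solution that is too wide contains a \emph{conservative} piece, whose contributions cancel; this gives their Width Bound. Here, a mesh that is too wide contains a conservative family of swaps between $A$ and $B$, and these swaps lower the overlap. Our graph is not theirs, and we do not need their theorems.

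Two other ingredients are known. Lemma~\ref{lemma:Lambert} is the pigeonhole argument behind J.-L.~Lambert's bound \cite{Lambert} on primitive partition identities; see \cite[Theorem~6.1]{Sturmfels}. The alternative between a large grid and small separators, and the use of separators in dynamic programming, are familiar from the work of N.~Robertson and P.~Seymour \cite{RS2,RS5}. We prove the versions that we use.

\subsection{Organization}
Section~\ref{sec:graphs} defines GR graphs, meshes and \emph{conservative exchanges}, and shows that these exchanges preserve realizability (Theorem~\ref{thm:exchange}). This is applied in Section~\ref{sec:mesh} to obtain the Mesh Bound. Section~\ref{sec:sep} deduces Theorem~\ref{thm:sep}, and Section~\ref{sec:alg} gives the algorithm of Theorem~\ref{thm:main}. Section~\ref{sec:conj} records what is left open. Appendix~\ref{sec:binary} explains why the encoding of the input matters.

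\section{The Gale-Ryser theorem, directed graphs, and exchanges}\label{sec:graphs}

\subsection{GR graphs and meshes}
A \emph{threshold} is an element of $\{0,1,\ldots,n\}$. All intervals below are intervals of integers. For $S\subseteq[n]$ and a threshold $t$, let
\[N_S(t)=\#\{v\in S: d_v>t\} \text{ \ and \ } \Phi_S(t)=\sum_{v\in S}\max(d_v-t,0).\]
Then $\Phi_S(t)-\Phi_S(t+1)=N_S(t)$. Given a split $(A,B)$, write
\[a=N_A,\qquad b=N_B,\qquad g=b\circ a.\]
These are maps from thresholds to thresholds. The maps $a$ and $b$ are weakly decreasing, and $g$ is weakly increasing. The overlap of $(A,B)$ equals $\sum_t a(t)b(t)$.

For thresholds $k$ and $l$, define
\[\tau(k,l)=E-kl-\Phi_A(l)-\Phi_B(k) \text{ \ and \ } \sigma(k)=\max_l \tau(k,l).\]
We have
\begin{equation}\label{eqn:diff}
\tau(k,l+1)-\tau(k,l)=a(l)-k,\qquad \tau(k+1,l)-\tau(k,l)=b(k)-l.
\end{equation}

\begin{lemma}\label{lemma:sigma}
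The maximum defining $\sigma(k)$ is attained at $l=\min\{t:a(t)\leq k\}$. Also, $\sigma(a(t))=\tau(a(t),t)$ for all $t$. The split is realizable if and only if $\sigma(k)\geq 0$ for all $k$.
\end{lemma}
\begin{proof}
The first two assertions follow from the first identity in (\ref{eqn:diff}), since $a$ is weakly decreasing. For the stated $l$, the left side of (\ref{eqn:GR}) is
\[\sum_t\min(a(t),k)=kl+\Phi_A(l).\]
The right side is $E-\Phi_B(k)$. Hence the $k$-th inequality of (\ref{eqn:GR}) says $\sigma(k)\geq 0$.
\end{proof}

As with other criteria for degree sequences (\emph{cf.}~\cite{TV}), only some of these inequalities need to be checked.

\begin{proposition}\label{prop:fixed}
$(A,B)$ is realizable if and only if $\tau(a(t),t)\geq 0$ whenever $g(t)=t$.
\end{proposition}
\begin{proof}
($\Rightarrow$) This is contained in Lemma~\ref{lemma:sigma}.

($\Leftarrow$) Put $s(t)=\tau(a(t),t)=\sigma(a(t))$. By the second identity in (\ref{eqn:diff}), the function $\tau(\,\cdot\,,b(k))$ is largest at $k$. Therefore
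\[\sigma(k)\geq\tau(k,b(k))\geq \tau(a(b(k)),b(k))=s(b(k)).\]
Taking $k=a(t)$ gives $s(t)\geq s(g(t))$. Since $g$ is weakly increasing, its iterates carry $b(k)$ to a fixed point $t$. Hence $\sigma(k)\geq s(t)\geq 0$.
\end{proof}

\begin{definition}
An interval $[t,t']$ is \emph{taut} if
\[t'-t\geq 2,\qquad g(t)<t' \text{ \ and \ } g(t')>t.\]
Otherwise it is \emph{loose}.
\end{definition}

Since $g$ is weakly increasing, a subinterval of a loose interval is loose. Choose an inclusion-minimal set of thresholds, containing $0$ and $n$, such that any two consecutive members are the ends of a loose interval. Its members are the \emph{marks}.

\begin{lemma}\label{lemma:marks}
A loose interval contains at most two marks. If $t$ lies strictly between consecutive marks $t_0<t_1$, then $g(t_0)>t$ or $g(t_1)<t$.
\end{lemma}
\begin{proof}
If a loose interval contained three consecutive marks, the middle one could be discarded. In the second statement $t_1-t_0\geq 2$, so looseness gives $g(t_0)\geq t_1$ or $g(t_1)\leq t_0$.
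\end{proof}

\begin{definition}
The \emph{GR graph} $\Gamma(A,B)$ has the thresholds as its vertices. It has
\begin{itemize}
\item[(I)] an edge joining $t$ and $t+1$, for $0\leq t<n$; and
\item[(II)] an arc $t\to a(t)$, for each mark $t$.
\end{itemize}
Directions are ignored when we speak of neighbors or components.
\end{definition}

\begin{example}\label{exa:graph}
For the realizable split of Example~\ref{exa:run},
\[\begin{array}{c|ccccccccc}
t&0&1&2&3&4&5&6&\cdots&12\\\hline
a(t)&5&4&3&3&2&2&0&\cdots&0\\
b(t)&7&6&3&2&1&0&0&\cdots&0\\
g(t)&0&1&2&2&3&3&7&\cdots&7
\end{array}\]
The fixed points of $g$ are $0,1,2,7$, and $\tau(a(t),t)=0$ at each. We may take $0,1,2,3,5,6,7,12$ as marks. The arcs are then
\[0\to5,\ \ 1\to4,\ \ 2\to3,\ \ 3\to3,\ \ 5\to2,\ \ 6\to0,\ \ 7\to0,\ \ 12\to0.\]
\end{example}

We next describe the orbits of $a$. Let $c$ be the largest threshold with $c\leq a(c)$. Call $x$ \emph{low} if $x\leq c$, or equivalently $x\leq a(x)$. Since $a$ is weakly decreasing:
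\begin{itemize}
\item if $x$ is low, then $a(x)\geq c$ and $a^2(x)$ is low;
\item if $x$ is not low, then $a(x)$ is low.
\end{itemize}
Fix a low $x$ and write $x_i=a^i(x)$. If $x_0\leq x_2$, we call $x$ \emph{inward}, and then
\[x_0\leq x_2\leq x_4\leq\cdots\leq c\leq\cdots\leq x_5\leq x_3\leq x_1.\]
Otherwise $x$ is \emph{outward}, and
\[\cdots\leq x_4\leq x_2\leq x_0\leq c\leq x_1\leq x_3\leq x_5\leq\cdots.\]
The $i$-th \emph{layer} $F_i$ is the closed interval with ends $x_i$ and $x_{i+2}$, oriented from $x_i$ to $x_{i+2}$. Thus, for inward $x$, even layers are oriented upward and odd layers downward. For outward $x$ it is the reverse. In both cases $F_{i+2}$ starts where $F_i$ ends, and $a$ maps $F_i$ into $F_{i+1}$, weakly preserving the oriented order.

\begin{definition}
A \emph{mesh} of depth $T$ and width $m$ consists of a low $x$ and points $y_0,y_1,\ldots,y_m$ of $F_0$, listed in oriented order, with the following property. Put $y^i_j=a^i(y_j)$. Then the interval with ends $y^i_{j-1}$ and $y^i_j$ is taut for all $0\leq i<T$ and $1\leq j\leq m$.
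\end{definition}

\subsection{Conservative exchanges}
A \emph{swap} is a pair $(u,v)\in B\times A$ with $d_u\neq d_v$. Its \emph{length} is $|d_u-d_v|$. To perform it, move $u$ to $A$ and $v$ to $B$.

\begin{definition}
Let $p<p'\leq q'<q$ be thresholds. Consider a nonempty set of pairwise disjoint swaps, each having both degrees in $[p,p']$ (a \emph{lower swap}) or both degrees in $[q',q]$ (an \emph{upper swap}). It is a \emph{conservative exchange} if the lower and upper swaps have the same total length, and one of the following holds:
\begin{enumerate}
\item[(C.1)] $d_u<d_v$ for lower swaps, $d_u>d_v$ for upper swaps, $a(p)\leq q'$, and $a(q)\geq p'$.
\item[(C.2)] $d_u>d_v$ for lower swaps, $d_u<d_v$ for upper swaps, $a(p')\geq q$, and $a(q')\leq p$.
\end{enumerate}
\end{definition}

\begin{example}
Continuing Example~\ref{exa:graph}, take $[p,p']=[1,2]$ and $[q',q]=[4,5]$. The two swaps with $(d_u,d_v)=(1,2)$ and $(5,4)$ satisfy (C.1), as $a(1)=4$ and $a(5)=2$. They produce sides with degrees $(6,6,5,1,1)$ and $(4,4,3,2,2,2,2)$. This split is again realizable, and the overlap has dropped from $76$ to $71$.
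\end{example}

\begin{theorem}\label{thm:exchange}
Performing a conservative exchange on a realizable split $(A,B)$ gives a realizable split $(A^{\bullet},B^{\bullet})$ with $|A^{\bullet}|=|A|$.
\end{theorem}

\subsection{Proof of the result on exchanges (Theorem~\ref{thm:exchange})}
Clearly $|A^{\bullet}|=|A|$. Let $H>0$ be the total length of the lower swaps, and let
\[\psi=\Phi_{A^{\bullet}}-\Phi_A=\Phi_B-\Phi_{B^{\bullet}}.\]
A swap $(u,v)$ contributes $\max(d_u-t,0)-\max(d_v-t,0)$ to $\psi(t)$. This function rises by $|d_u-d_v|$ as $t$ travels from $d_u$ to $d_v$. It is constant on either side of that stretch, and vanishes at $n$. Consequently $\psi(t)=0$ for $t\leq p$ and for $t\geq q$. In particular $\psi(0)=0$, so $(A^{\bullet},B^{\bullet})$ is a split. Its function $\tau^{\bullet}$ is
\[\tau^{\bullet}(k,l)=\tau(k,l)-\psi(l)+\psi(k).\]

Fix $k$ and let $l=\min\{t:a(t)\leq k\}$. Thus $k\geq a(l)$, and $k<a(l-1)$ if $l>0$. By Lemma~\ref{lemma:sigma}, $\tau(k,l)\geq 0$, and it suffices to show $\psi(l)\leq\psi(k)$.

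{\sf Case 1:} ((C.1) holds) Here $0\leq\psi\leq H$, and $\psi=H$ on $[p',q']$. We may assume $\psi(l)>0$, so that $p<l<q$. Then
\[p'\leq a(q)\leq a(l)\leq k<a(l-1)\leq a(p)\leq q'.\]
Hence $\psi(k)=H$.

{\sf Case 2:} ((C.2) holds) Here $-H\leq\psi\leq 0$, and $\psi=-H$ on $[p',q']$. We may assume $\psi(l)>-H$, so that $l<p'$ or $l>q'$. In the first event $k\geq a(l)\geq a(p')\geq q$. In the second, $k<a(l-1)\leq a(q')\leq p$. Either way $\psi(k)=0$.\qed

\section{Proof of the Mesh Bound (Theorem~\ref{thm:mesh})}\label{sec:mesh}

Suppose that a canonical split $(A,B)$ has a mesh of depth $T$ and width $M$. We will find a conservative exchange that lowers the overlap. The pigeonhole step is the following.

\begin{lemma}[{\emph{cf.}~\cite{Lambert}}]\label{lemma:Lambert}
Let $U,V$ be positive integers, and let $\xi_1,\ldots,\xi_V\in[1,U]$ and $\eta_1,\ldots,\eta_U\in[1,V]$. Then some nonempty sublist of the $\xi$'s has the same sum as some sublist of the $\eta$'s.
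\end{lemma}
\begin{proof}
By symmetry, assume $\sum\xi_j\leq\sum\eta_j$. For $0\leq j\leq V$, take the shortest initial segment of the $\eta$'s whose sum is at least $\xi_1+\cdots+\xi_j$. The excess lies in $[0,V-1]$. Two of the $V+1$ excesses agree. Subtract the two corresponding identities.
\end{proof}

To apply this, we need many short swaps in two consecutive layers. A \emph{block} is an interval $P=[j,j']$ of indices with $0<j<j'<M$. Its \emph{cells} are the $j'-j$ intervals $[j,j+1],\ldots,[j'-1,j']$. Its \emph{span} in layer $i$ is the interval with ends $y^i_j$ and $y^i_{j'}$, and we write
\[|P|_i=|y^i_{j'}-y^i_j|.\]
For $0\leq i<T$ this span is taut, so $2\leq|P|_i\leq n$. An element $v\in[n]$ \emph{occupies} a span $[t,t']$ if $t<d_v\leq t'$. If the number of cells of $P$ is divisible by $4$, cut $P$ into four equal blocks $P^1,P^2,P^3,P^4$, in increasing order of indices.

\begin{lemma}\label{lemma:swaps}
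Let $1\leq i\leq T-2$, and let $P$ be a block whose number of cells is divisible by $4$. There are at least
\[\min\left(|P^2|_{i-1},\ |P^4|_{i+1}\right)\]
pairwise disjoint swaps $(u,v)$ such that $u$ and $v$ occupy the span of $P$ in layer $i$, and $d_u$ precedes $d_v$ in the orientation of $F_i$. Each has length at most $|P|_i$.
\end{lemma}
\begin{proof}
Exactly $a(t)-a(t')$ elements of $A$ occupy $[t,t']$. Hence $|P^4|_{i+1}$ elements of $A$ occupy the span of $P^4$ in layer $i$.

Let $t_0<t_1<t_2<t_3$ be the ends of the spans of $P^1,P^2,P^3$ in layer $i-1$. Since $[t_0,t_1]$ and $[t_2,t_3]$ are taut, $g(t_0)<t_1$ and $g(t_3)>t_2$. The span of $P^1\cup P^2\cup P^3$ in layer $i$ is $[a(t_3),a(t_0)]$. The number of elements of $B$ occupying it is
\[b(a(t_3))-b(a(t_0))=g(t_3)-g(t_0)>t_2-t_1=|P^2|_{i-1}.\]
Pair these elements of $B$ with the above elements of $A$, in any way.
\end{proof}

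Thus lengths in one layer are numbers of swaps in the adjacent layers. These lengths may vary wildly, and the next step is to find a place where they do not. Let $1\leq i\leq T-3$, and let $P$ be a block with $4^e$ cells for some $e\geq 1$. Call $(i,P)$ \emph{balanced} if
\begin{equation}\label{eqn:balanced}
\min\left(|P^2|_{i-1},|P^4|_{i+1}\right)\geq\frac{|P|_{i+1}}{K}
\text{ \ and \ }
\min\left(|P^2|_{i},|P^4|_{i+2}\right)\geq\frac{|P|_{i}}{K}.
\end{equation}

\begin{lemma}\label{lemma:balanced}
If a block $Q$ has $4^r$ cells, there is a balanced pair $(i,P)$ with $P\subseteq Q$.
\end{lemma}
\begin{proof}
Give $(i,P)$ the \emph{area} $|P|_i\,|P|_{i+1}$. Suppose it is not balanced. Then one of the four comparisons in (\ref{eqn:balanced}) fails. According to which one, in the order written, replace $(i,P)$ by
\[(i-1,P^2),\qquad (i,P^4),\qquad (i,P^2) \text{ \ or \ } (i+1,P^4).\]
In each case one factor of the area is divided by more than $K$, and the other does not increase.

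Start from $(r,Q)$, whose area is at most $n^2$. After $j$ replacements the index lies in $[r-j,r+j]$ and the block has $4^{r-j}$ cells. Since $T-3=2r-1$, the test (\ref{eqn:balanced}) makes sense whenever $j<r$. If it failed $r$ times, we would reach an index in $[0,T-2]$ and an area less than $n^2/K^r<1$. This is impossible.
\end{proof}

The block $[1,M-1]$ has $8r^5K\cdot 4^r$ cells. Cut it into $8r^5K$ blocks of $4^r$ cells, and choose a balanced pair $(i,P)$ in each. Define the \emph{type} of this pair to be
\[\left(i,\ \lfloor\log_2|P|_i\rfloor,\ \lfloor\log_2|P|_{i+1}\rfloor\right).\]
As $\log_2 n<r^2$, there are at most $2r^5$ types. Therefore $4K$ of the pairs have a common type $(i,e,f)$. List their blocks as $P_1,\ldots,P_{4K}$, in increasing order of indices. Apply Lemma~\ref{lemma:swaps} twice.
\begin{itemize}
\item In layer $i$, use $P_{2K+1},\ldots,P_{4K}$. By (\ref{eqn:balanced}), we get at least $2K\cdot 2^f/K=2^{f+1}$ swaps, each of length less than $2^{e+1}$.
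\item In layer $i+1$, use $P_1,\ldots,P_{2K}$. We get at least $2^{e+1}$ swaps, each of length less than $2^{f+1}$.
\end{itemize}
No element occupies two of the spans involved, so all of these swaps are disjoint. By Lemma~\ref{lemma:Lambert}, the two families have nonempty subfamilies of the same total length. Let $\mathcal E$ be the union of those subfamilies.

\begin{claim}\label{claim:conservative}
$\mathcal E$ is a conservative exchange.
\end{claim}
\begin{proof}
Let $[j_1,j_2]$ be the smallest block containing $P_1,\ldots,P_{2K}$, and let $[j_3,j_4]$ be the smallest block containing $P_{2K+1},\ldots,P_{4K}$. Thus $j_2\leq j_3$. Let $L$ be the span of $[j_3,j_4]$ in layer $i$, and let $L'$ be the span of $[j_1,j_2]$ in layer $i+1$.

The map $a$ sends the start $y^i_{j_3}$ of $L$ to $y^{i+1}_{j_3}$. In the orientation of $F_{i+1}$, this is at or past the end $y^{i+1}_{j_2}$ of $L'$. It sends the start of $L'$ into $F_{i+2}$, and hence at or past the end of $L$.

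One of $L,L'$ lies in an even layer; call it $[p,p']$. Call the other $[q',q]$. Then $p'\leq c\leq q'$. If $x$ is inward, the two starts are $p$ and $q$, and the previous paragraph says that $a(p)\leq q'$ and $a(q)\geq p'$. If $x$ is outward, the starts are $p'$ and $q'$, and it says that $a(p')\geq q$ and $a(q')\leq p$. In every swap, $d_u$ precedes $d_v$ in the orientation of its layer. Hence (C.1) holds in the inward case, and (C.2) in the outward case.
\end{proof}

\begin{claim}\label{claim:overlap}
Performing $\mathcal E$ strictly lowers the overlap.
\end{claim}
\begin{proof}
Consider a swap $(u,v)\in\mathcal E$ coming from a block $[j,j']$ in layer $\ell\in\{i,i+1\}$. It changes $a(t)$ only for $t$ in the span of that block. For such $t$ we have $a(t)\in F_{\ell+1}$.

We assert that $b(t)\in F_{\ell-1}$. Indeed, $b(t)$ lies weakly between $g(y^{\ell-1}_j)$ and $g(y^{\ell-1}_{j'})$. Since $0<j<M$, the mesh has a taut interval on each side of $y^{\ell-1}_j$. So $g(y^{\ell-1}_j)$ lies between $y^{\ell-1}_{j-1}$ and $y^{\ell-1}_{j+1}$, and hence in $F_{\ell-1}$. The same holds for $j'$, and the assertion follows.

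If $F_\ell$ is oriented downward, then $d_u>d_v$, and the swap can only raise $a(t)$. In this case $F_{\ell-1}$ and $F_{\ell+1}$ are oriented upward, so $b(t)\leq a(t)$. If $F_\ell$ is oriented upward, the swap can only lower $a(t)$, and $b(t)\geq a(t)$. Therefore the total change $\delta(t)$ in $a(t)$ satisfies
\[\delta(t)\,(a(t)-b(t))\geq 0 \text{ \ for all $t$.}\]
Moreover $\delta\neq 0$, because the function $\psi$ in the proof of Theorem~\ref{thm:exchange} is nonzero. Hence
\[\sum_t(a+\delta)(b-\delta)=\sum_t ab-\sum_t\delta\,(a-b)-\sum_t\delta^2<\sum_t ab.\qedhere\]
\end{proof}

Theorem~\ref{thm:exchange} and Claims~\ref{claim:conservative} and~\ref{claim:overlap} show that $(A,B)$ is not canonical. This contradiction proves Theorem~\ref{thm:mesh}.\qed

\section{Separators in the GR graph (Theorem~\ref{thm:sep})}\label{sec:sep}

Let $\Gamma$ be the GR graph of a canonical split. The proof has two parts. The Mesh Bound first lets us cut $\Gamma$ across its layers. We then cut the region left between two such cuts.

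Recall that $T$ is even. For a low threshold $x$, define
\begin{align*}
{\sf In}(x)&=\{t:\ \max(x_0,x_T)<t<\min(x_1,x_{T+1})\},\\
{\sf Out}(x)&=\{t:\ t<\min(x_0,x_T) \text{ \ or \ } t>\max(x_1,x_{T+1})\}.
\end{align*}
The remaining thresholds form $F_0\cup\cdots\cup F_{T-1}$.

\begin{proposition}\label{prop:ring}
For each low $x$ there is a set $S_x$ of at most $2M(T+2)$ thresholds, containing $x_0,\ldots,x_{T+1}$, such that no component of $\Gamma-S_x$ meets both ${\sf In}(x)$ and ${\sf Out}(x)$.
\end{proposition}
\begin{proof}
Build a mesh greedily. Put $y_0=x_0$. Let $y_j$ be the first point of $F_0$ after $y_{j-1}$ such that the interval with ends $a^i(y_{j-1})$ and $a^i(y_j)$ is taut for every $0\leq i<T$. By Theorem~\ref{thm:mesh}, this process stops at some $y_m$ with $m<M$.

Let $y_j^-$ be the point of $F_0$ just before $y_j$. Cut $F_0$ into $2m+1$ \emph{pieces}: from $y_{j-1}$ to $y_j^-$ and from $y_j^-$ to $y_j$ for $1\leq j\leq m$, and from $y_m$ to $x_2$. For a piece $\pi$ with ends $y,z$, let $\pi_i$ be the closed interval with ends $a^i(y),a^i(z)$. Each piece has an index $i(\pi)\in[0,T-1]$ for which $\pi_{i(\pi)}$ is loose. For the piece from $y_j^-$ to $y_j$ we may take $0$; for the others this follows from the greedy rule.

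Let $S_x$ consist of the ends of all $\pi_i$ with $0\leq i<T$, together with the marks in each $\pi_{i(\pi)}$. By Lemma~\ref{lemma:marks}, $|S_x|\leq 2MT+4M$. Also $x_0,\ldots,x_{T+1}\in S_x$.

Put $(U,V)=({\sf Out}(x),{\sf In}(x))$ if $x$ is inward, and $(U,V)=({\sf In}(x),{\sf Out}(x))$ if $x$ is outward. Monotonicity of $a$ gives, in both cases,
\begin{equation}\label{eqn:flow}
a(U)\subseteq U\cup F_0\cup S_x,\qquad a(\pi_i)\subseteq\pi_{i+1},\qquad a(V)\cup F_T\subseteq V\cup S_x.
\end{equation}
A vertex outside $S_x$ lies in exactly one of $U$, $V$, or the interiors of the $\pi_i$ with $i<T$. No edge of type (I) in $\Gamma-S_x$ joins two of these sets.

Let $W$ be the union of $U$ and the interiors of those $\pi_i$ with $i\leq i(\pi)$. By (\ref{eqn:flow}), no arc of $\Gamma-S_x$ enters $W$. An arc could leave $W$ only from some $\pi_{i(\pi)}$, and the marks there have been deleted. Hence $W\setminus S_x$ is a union of components of $\Gamma-S_x$. It contains $U\setminus S_x$ and avoids $V$.
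\end{proof}

Call a set \emph{heavy} if it contains more than half of $X$. Any two heavy sets intersect. Assume that Theorem~\ref{thm:sep} fails, so that $\Gamma-S$ has a heavy component whenever $|S|\leq w$.

Set ${\sf Out}(-1)={\sf In}(c+1)=S_{-1}=S_{c+1}=\emptyset$. For $-1\leq x\leq c+1$, let $H_x$ be the heavy component of $\Gamma-S_x$. Choose the largest $x\in[-1,c]$ for which $H_x$ avoids ${\sf Out}(x)$, and put $z=x+1$. Then $H_z$ avoids ${\sf In}(z)$. This is trivial if $z=c+1$, and follows from Proposition~\ref{prop:ring} otherwise. Write $z_i=a^i(z)$, and let
\[Y=\{x_0,x_1,x_T,x_{T+1},z_0,z_1,z_T,z_{T+1}\}\subseteq S_x\cup S_z.\]
Here we omit the $x_i$ if $x=-1$, and the $z_i$ if $z=c+1$. Define
\[R=[0,n]\setminus({\sf Out}(x)\cup{\sf In}(z)\cup Y).\]
If $S\supseteq S_x\cup S_z$, a heavy component of $\Gamma-S$ lies in $H_x\cap H_z$, and hence in $R$.

\begin{claim}\label{claim:exit}
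For each $t\in R$ there is an $i\leq T+1$ with $a^i(t)\notin R$.
\end{claim}
\begin{proof}
One of $t$ and $a(t)$ is low; call it $u$. We may assume $u\in R$, so that $u\neq x,z$. We show $a^T(u)\notin R$, using that $a^T$ is weakly increasing.

{\sf Case 1:} ($u<x$) Since $u\notin{\sf Out}(x)$, we must have $x_T<x_0$. Then $a^T(u)\leq x_T=\min(x_0,x_T)$. So $a^T(u)\in{\sf Out}(x)\cup Y$.

{\sf Case 2:} ($u>z$) Now $z$ is low, and $c\leq\min(z_1,z_{T+1})$. Hence every low threshold that is at least $\max(z_0,z_T)$ lies in ${\sf In}(z)\cup Y$. As $u\in R$, we must have $z_T>z_0$. But $a^T(u)$ is low and $a^T(u)\geq z_T$. So $a^T(u)\in{\sf In}(z)\cup Y$.
\end{proof}

Make $R$ into a rooted forest: the parent of $t$ is $a(t)$ if $a(t)\in R$, and otherwise $t$ is a root. By Claim~\ref{claim:exit}, each vertex is at most $T$ steps from a root. Every arc of $\Gamma$ inside $R$ is an edge of this forest. For $Z\subseteq R$, let $D(Z)$ consist of $Z$ and all of its descendants.

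For any set $Z$ of thresholds, let $\partial Z$ be the number of edges of type (I) with exactly one end in $Z$. Since $a$ is monotone, $\partial(a^{-1}(Z))\leq\partial Z$. The value of $\partial$ on a Boolean combination of sets is at most the sum of its values on those sets. In particular $\partial R\leq 20$. Now $D(Z)$ is a Boolean combination of the preimages of $R$ and $Z$ under $a^0,\ldots,a^T$. Therefore
\begin{equation}\label{eqn:boundary}
\partial D(Z)\leq(T+1)(20+\partial Z).
\end{equation}

If $D(\{v\})$ is heavy for some $v\in R$, choose such a $v$ as far from the roots as possible, and let $Z=R\cap a^{-1}(v)$ be its set of children. If there is no such $v$, let $Z=R\setminus a^{-1}(R)$ be the set of roots. In both cases $\partial Z\leq 40$, and no $D(\{t\})$ with $t\in Z$ is heavy.

We divide $Z$ into three sets $Z_1,Z_2,Z_3$, each the intersection of $Z$ with a possibly empty interval, so that no $D(Z_j)$ is heavy. If $D(Z)$ is not heavy, take $Z_1=Z$. Otherwise take the least $t\in Z$ for which $D(Z\cap[0,t])$ is heavy, and use $Z\cap[0,t-1]$, $\{t\}$ and $Z\cap[t+1,n]$.

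\medskip
\noindent\emph{Conclusion of the proof of Theorem~\ref{thm:sep}:} Let $S$ consist of $S_x\cup S_z$, the vertex $v$ if it exists, and one end of each edge counted by some $\partial D(Z_j)$. By (\ref{eqn:boundary}),
\[|S|\leq 4M(T+2)+1+3\cdot 62\,(T+1)\leq w.\]
The heavy component of $\Gamma-S$ lies in $R$. Within $R\setminus S$, no edge or arc joins $D(Z_j)$ to its complement. So this component lies in some $D(Z_j)$, or else $v$ exists and it lies in $R\setminus D(\{v\})$. None of these sets is heavy, a contradiction.\qed

\section{The algorithm (Theorem~\ref{thm:main})}\label{sec:alg}

The GR graph depends on the split that we are looking for, so the algorithm has to find both at once. We first express realizability by conditions that are local in this graph. Write $N=N_{[n]}$ and $\Phi=\Phi_{[n]}$; these are known from the input.

\begin{definition}
A \emph{certificate} assigns to each threshold $t$ a \emph{label} $(\alpha_t,\varphi_t,\gamma^-_t,\gamma^+_t,\epsilon_t)$, with $\alpha_t,\gamma^{\pm}_t\in[0,n]$, $\varphi_t\in[0,E]$ and $\epsilon_t\in\{0,1\}$, subject to these conditions:
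\begin{enumerate}
\item[(V.1)] $\alpha_0=h$, $\varphi_0=E$, $\alpha_n=\varphi_n=0$ and $\epsilon_0=\epsilon_n=1$.
\item[(V.2)] If $\epsilon_t=0$, then $\gamma^-_t>t$ or $\gamma^+_t<t$.
\item[(V.3)] For $t<n$,
\[\varphi_t-\varphi_{t+1}=\alpha_t \text{ \ and \ } 0\leq\alpha_t-\alpha_{t+1}\leq N(t)-N(t+1).\]
Also $\gamma^-_{t+1}=\gamma^-_t$ if $\epsilon_{t+1}=0$, and $\gamma^+_t=\gamma^+_{t+1}$ if $\epsilon_t=0$.
\item[(V.4)] If $\epsilon_t=1$ and $k=\alpha_t$, then
\[\gamma^-_t=\gamma^+_t=N(k)-\alpha_k \text{ \ and \ } E-kt-\varphi_t-(\Phi(k)-\varphi_k)\geq 0.\]
\end{enumerate}
\end{definition}

\begin{lemma}\label{lemma:certificate}
A certificate determines a realizable split with $|A|=h$. Conversely, each such split has a certificate in which $\alpha_t=a(t)$, and $\epsilon_t=1$ exactly for the marks $t$.
\end{lemma}
\begin{proof}
Given a certificate, place $\alpha_t-\alpha_{t+1}$ elements of degree $t+1$ in $A$ for each $t<n$, and the rest in $B$. By (V.1) and (V.3), this is a split with $|A|=h$, $a(t)=\alpha_t$ and $\Phi_A(t)=\varphi_t$. If $\epsilon_t=1$, then (V.4) says that $\gamma^{\pm}_t=g(t)$ and $\tau(a(t),t)\geq 0$. Since $g$ is weakly increasing, (V.3) gives $\gamma^-_t\leq g(t)\leq\gamma^+_t$ for all $t$. By (V.2), each fixed point $t$ of $g$ has $\epsilon_t=1$. Now apply Proposition~\ref{prop:fixed}.

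For the converse, put $\varphi_t=\Phi_A(t)$. Let $\gamma^-_t$ be the value of $g$ at the last mark $\leq t$, and $\gamma^+_t$ its value at the first mark $\geq t$. Then (V.1) and (V.3) are clear, (V.2) is Lemma~\ref{lemma:marks}, and (V.4) is Lemma~\ref{lemma:sigma}.
\end{proof}

We search for a certificate while remembering only a few labels at a time. Let $w'=w(1+\lfloor\log_2(n+1)\rfloor)$. In a \emph{state}, each threshold is \emph{new}, \emph{active} or \emph{retired}. At most $w'$ are active. The state records the labels of the active thresholds, and which of them have been \emph{checked}. Initially all thresholds are new. There are three kinds of moves:
\begin{itemize}
\item \emph{Activate} a new $t$, unchecked. Give it a label that satisfies (V.1) and (V.2), and satisfies (V.3) with whichever of $t\pm1$ are active.
\item \emph{Check} an active $t$. This is allowed if $\epsilon_t=0$, or if $\alpha_t$ is active and (V.4) holds for $t$.
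\item \emph{Retire} a checked $t$, and forget its label. This is allowed if neither of $t\pm 1$ is new.
\end{itemize}
The \emph{final state} is the one in which all thresholds are retired.

\begin{proposition}\label{prop:reach}
The final state is reachable if and only if $d$ has a realizable split with $|A|=h$.
\end{proposition}
\begin{proof}
($\Rightarrow$) Along a sequence of moves to the final state, each threshold is labeled once and is checked. When the later of $t$ and $t+1$ is activated, the earlier one cannot yet have been retired, so (V.3) is tested. Hence the labels form a certificate, and Lemma~\ref{lemma:certificate} applies.

($\Leftarrow$) Take a canonical split with $|A|=h$, its GR graph $\Gamma$, and the certificate of Lemma~\ref{lemma:certificate}. We use these labels, and make each check as soon as it is allowed.

Let $X$ be a nonempty set of new thresholds whose neighbors in $\Gamma$ outside $X$ are all active. We show how to retire $X$. Choose a set $S$ to delete as in Theorem~\ref{thm:sep}, and activate $S\cap X$. Each component of the subgraph induced on $X\setminus S$ has at most $|X|/2$ vertices, and its outside neighbors are active. Retire these components recursively, one after another. By then, each $t\in S\cap X$ has been active together with each of its neighbors. So it has been checked, and we may retire it.

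Apply this to $X=[0,n]$. The recursion has at most $1+\lfloor\log_2(n+1)\rfloor$ levels, and each level keeps at most $w$ thresholds active.
\end{proof}

\noindent\emph{Conclusion of the proof of Theorem~\ref{thm:main}:} In a reachable state, a retired threshold is never next to a new one. Hence each of the at most $w'+1$ gaps left by the active thresholds is entirely new or entirely retired. There are $n^{O(1)}$ possible labels, so there are $n^{O(w')}$ reachable states. Each state allows $n^{O(1)}$ moves. Breadth-first search therefore decides whether the final state is reachable, and if so finds a certificate, in time
\[n^{O(w')}=\exp\left(O(w\log^2n)\right)=\exp\left(\exp\left(O\left(\sqrt{\log n}\right)\right)\right).\]
This is correct by Proposition~\ref{prop:reach}. To decide {\tt BDR}, try each $h\in[n]$.\qed

\section{Conjectures}\label{sec:conj}

\subsection{Faster algorithms}
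We do not know whether {\tt BDR} is in {\sf P}. Sections~\ref{sec:sep} and~\ref{sec:alg} use only that $T$ is even and that the chosen split has no mesh of depth $T$ and width $M$. Under that hypothesis the running time is $n^{O(MT\log n)}$. So a polylogarithmic Mesh Bound, for some choice of realizable split, would give a quasipolynomial algorithm.

The loss in our proof occurs in Lemma~\ref{lemma:balanced}. Tolerating a ratio $K$ between lengths costs a factor of about $4^{2\log n/\log K}$ in the width, and the pigeonhole step costs a further factor of $K$. The choice (\ref{eqn:constants}) balances the two, up to a constant in the exponent.

\subsection{Disconnected realizations}
A degree sequence is \emph{forcibly connected} if all simple graphs with those degrees are connected \cite{Rao}. It fails to be so exactly when it can be divided into two nonempty graphic subsequences. The Erd\H{o}s-Gallai inequalities for the two parts again compare large degrees with small ones, as (\ref{eqn:GR}) does.

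\begin{conjecture}
Whether a graphic sequence of length $n$ is forcibly connected can be decided in time $2^{n^{o(1)}}$.
\end{conjecture}

\appendix

\section{Binary multiplicities and {\sf NP}-hardness}\label{sec:binary}

In {\tt BDR} the degrees are listed one at a time. Corollary~\ref{cor:notNPC} depends on this, as the following routine reduction shows. We claim no novelty for it; compare \cite[Appendix~A]{GKOY}.

\begin{proposition}
Suppose $d$ is given by its distinct values and their multiplicities, written in binary. Then it is {\sf NP}-hard to decide whether $d$ has a realizable split.
\end{proposition}
\begin{proof}
The problem {\tt Partition} asks whether positive integers $c_1,\ldots,c_m$ can be divided into two parts with equal sums. It is {\sf NP}-complete, and we may assume that $\sum c_i$ is even. Put $L=1+\sum c_i$. Let $d$ consist of $c_1,\ldots,c_m$ and $2L$ copies of $L$.

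In any split, each side has exactly $L$ copies of $L$, since otherwise their contributions differ by at least $2L>\sum c_i$. So a split solves {\tt Partition}. Conversely, given a solution, add $L$ copies of $L$ to each part. For $k\leq L$, the left side of (\ref{eqn:GR}) is $kL$ and the right side is at least $Lk$. For $k>L$, the right side is $E$. Hence this split is realizable.
\end{proof}

\end{document}
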